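\documentclass[11pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,enumitem,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dl}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\norm}[2]{\|#1\|_{L^p(#2)}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Extensions on perforated domains]{A short proof of the extension theorem\\
for manifold-valued Sobolev maps\\on perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

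\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gavioli, Happ, and Pagliari on
scale-independent extensions of $W^{1,p}$-maps from a periodically perforated
domain to a compact $\lfloor p-1\rfloor$-connected manifold. An explicit formula,
based on the distances to finitely many points of the target, replaces the
singular retraction of Hardt and Lin. We also show that the original statement
needs a proviso: real-valued Sobolev functions must be extendable across the
holes. This qualitative condition is necessary, and we derive all the uniform
bounds from it.

\medskip\noindent
{\it 2020 Mathematics Subject Classification:} 46E35, 46T10, 54C20

\smallskip\noindent
{\it Keywords and phrases:} Sobolev extension, perforated domain, manifold
constraint, nearest neighbor weights
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

When a variational problem is posed on a set $\Om_\veps$, obtained from
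$\Om\subset\R^d$ by removing a periodic array of holes at the scale $\veps$,
compactness is usually recovered by extending the competitors to $\Om$ at a cost
that does not depend on $\veps$. For unconstrained functions this method goes back
to Cioranescu and Saint Jean Paulin \cite{CSJP} and, for general connected
microstructures, to Acerbi et al.\ \cite{ACDP}. In models such as micromagnetics,
the competitors take values in a compact manifold $N\subset\R^l$. One then wants
to extend $f\in W^{1,p}(\Om_\veps;N)$ to a map $\tilde f_\veps\in W^{1,p}(\Om;N)$
with
\begin{gather}
\norm{\tilde f_\veps}{\Om}\le C\norm{f}{\Om_\veps},\label{eq:funct}\\
\norm{D\tilde f_\veps}{\Om}\le C\norm{Df}{\Om_\veps}.\label{eq:grad}
\end{gather}
The main result of Gavioli, Happ, and Pagliari \cite[Theorem~3.1]{GHP} states that
this can be done, with $C$ independent of $\veps$, if $\Om$ is Lipschitz, $\veps$
is small, $1<p<d$, and $N$ is $\lfloor p-1\rfloor$-connected.

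Their proof first extends $f$ to an $\R^l$-valued map and then brings the values
back to $N$. The second stage follows Hardt and Lin \cite[Section~6]{HL}. A
retraction onto $N$, singular along a dual skeleton, is built by iterated
homogeneous extensions in a triangulation of the ambient space. Its translates are
composed with smooth approximations of the map by means of Sard's theorem, and a
good translate is selected by averaging. The translation is then undone by
inverting a diffeomorphism of $N$, and finally a weak limit is extracted and
identified. Streamlined constructions of the retraction are found in
\cite[Lemma~2.2]{BPV}, \cite[Lemma~4.5]{Hop}, and \cite[Lemma~2.3]{Det}. The last
one, which follows lecture notes of Van Schaftingen, is the shortest we know; it
uses cubes instead of simplices, and it too proceeds by iterated homogeneous
extensions.

We keep the two stages, but carry out the second one differently. Let
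$k=\lfloor p\rfloor$ and fix a fine net $a_1,\dots,a_m$ of $N$. Given $y\in\R^l$,
we assign to $a_i$ the weight $(r_*-r_i)^+$, where $r_i=|y-a_i|+h_i$ and $r_*$ is
the $(k+2)$-th smallest of the $r_i$. At most $k+1$ weights are nonzero. After
normalization, they therefore give a point of the $k$-skeleton of a single
simplex, and the topological assumption allows us to send this skeleton to a
neighborhood of $N$. The normalization degenerates only when $k+2$ of the $r_i$
coincide. For independent random shifts $h_i$, a coincidence up to an error $\tau$
has probability $O(\tau^{k+1})$, and this gives the gradient estimate because
$p<k+1$. The extension is then written down in one formula, \eqref{eq:formula}.
We need no triangulation of $N$ or $\R^l$, no description of a singular set, no
smooth approximation of Sobolev maps, no transversality, and no inversion.

The use of averaging is due to Federer and Fleming \cite{FF} and, in this context,
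to \cite{HL}. Passing through the skeleton of a simplex is the classical nerve
technique of extension theory (see, e.g., \cite{LS}). Up to normalization, weights
of the form $(r_*-r_i)^+$ appear in Dudani's nearest neighbor rule \cite{Dud}, and
randomly shifted distances are a known tool for partitioning graphs \cite{MPX}. We
are not aware of an earlier use of their combination for Sobolev maps.

The first stage calls for a correction. In \cite{GHP} it is supplied by
\cite[Corollary~2.4]{GHP}, a variant of the theorem in \cite{ACDP} whose proof is
only sketched. However, the holes are cut along faces of the periodicity cells
near $\partial\Om$, and the cuts can create cusps across which no Sobolev
extension exists. As printed, that corollary and \cite[Theorem~3.1]{GHP} therefore
fail for some microstructures (Proposition~\ref{prop:cusp}). We make the missing
proviso explicit in its weakest form, condition \eqref{eq:H} below. It involves no
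estimate, it holds when $\Om_\veps$ is Lipschitz, and it follows from the desired
conclusion unless $N$ is a point (Proposition~\ref{prop:nec}). We thus obtain
\cite[Theorem~3.1]{GHP} in every case in which it is true, and we can drop the
restrictions on $p$, $\veps$, and $\partial\Om$.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} contains the setting, the only topological step, and the
statement of the unconstrained extension result. The main theorem is stated and
proved in Section~\ref{sec:constr}. Section~\ref{sec:nec}, which is not needed for
the proof, explains why \eqref{eq:H} cannot be omitted, and Section~\ref{sec:concl}
has some final comments. Since we cannot quote the unconstrained result from the
literature in the form we need, we prove it in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard tools}

Throughout, $d,l\ge2$, $1<p<\infty$, and $k\coloneqq\lfloor p\rfloor$. We write
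$Q\coloneqq(-\frac12,\frac12)^d$, so that $RQ$ is the centered open cube of side
$R$. The open ball of center $x$ and radius $\rho$ is $B_\rho(x)$, and
$r^+\coloneqq\max\{r,0\}$. The value of the constant $C$ may vary.

The target $N\subset\R^l$ is a compact $C^2$-submanifold without boundary, and
$W^{1,p}(O;N)$ consists of the maps in $W^{1,p}(O;\R^l)$ with values in $N$ almost
everywhere. We fix $\delta>0$ so small that the nearest point projection onto $N$
is well-defined and Lipschitz on $N_\delta\coloneqq\{y:\dist(y,N)<\delta\}$ (see
\cite{Foo}). We extend it, component by component, to a Lipschitz map
$\xi\colon\R^l\to\R^l$.

We use the following textbook facts about an open set $O\subset\R^d$ (see
\cite{Leo} and \cite[Section~1.1]{Maz}). Only the first is needed in
Section~\ref{sec:constr}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $O$ is bounded, $u$ is a $W^{1,p}$-map on $O$, and $F$ is
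Lipschitz, then $F\circ u$ is a $W^{1,p}$-map and
$|D(F\circ u)|\le\Lip(F)|Du|$ a.\,e.
\item\label{S2} If $O$ is a bounded Lipschitz domain, $u\in W^{1,p}_{\loc}(O)$,
and $Du\in L^p(O;\R^d)$, then $u\in L^p(O)$. If moreover $O$ is a ball or a cube
of diameter $\rho$ and $S\subset O$ satisfies $\Leb(S)\ge c\Leb(O)$ with $c>0$,
then
\[
\norm{u}{O}\le C(d,p,c)\big(\norm{u}{S}+\rho\norm{Du}{O}\big).
\]
\item\label{S3} The space
$G(O)\coloneqq\{Du: u\in W^{1,p}_{\loc}(O)\}\cap L^p(O;\R^d)$ is closed in
$L^p(O;\R^d)$.
\end{enumerate}

\subsection{Homotopy groups and the skeleton of a simplex}\label{subsec:skel}

The manifold $N$ is called \emph{$\lfloor p-1\rfloor$-connected} if
\begin{equation}\label{eq:pi}
\pi_0(N)=\dots=\pi_{k-1}(N)=0.
\end{equation}
Equivalently, for $1\le j\le k$, every continuous map from the boundary of a
$j$-simplex to $N$ extends continuously to the simplex \cite[p.~346]{Hat}.

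Set $\eta\coloneqq\delta/5$. We choose a finite subset of $N$ whose
$\eta$-neighborhood contains $N$, and we list each of its points $k+2$ times. Call
the resulting list $a_1,\dots,a_m$. The $k$-skeleton of the standard simplex of
$\R^m$ is
\[
\Sigma\coloneqq\Big\{t\in[0,1]^m:\ \sum_i t_i=1,\
\text{at most $k+1$ of the $t_i$ are nonzero}\Big\}.
\]
Let $L(t)\coloneqq\sum_i t_ia_i$. We say that a closed face of $\Sigma$ is
\emph{small} if $L$ maps it into $N_\delta$.

\begin{lemma}\label{lem:g}
If \eqref{eq:pi} holds, there is a polynomial map $g\colon\R^m\to\R^l$ such that
$g(\Sigma)\subset N_\delta$ and $|g-L|<\eta$ on every small face.
\end{lemma}

\begin{proof}
The set $N_\delta$ deformation retracts onto $N$ along the segments $[y,\xi(y)]$,
so it also satisfies \eqref{eq:pi}. The small faces form a subcomplex that
contains all the vertices. Starting from $L$ on this subcomplex and filling the
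remaining faces in order of increasing dimension, we obtain a continuous map
$\Sigma\to N_\delta$. As $\Sigma$ is compact and $N_\delta$ is open, any
sufficiently close uniform polynomial approximation of this map will do.
\end{proof}

\subsection{Perforated domains and unconstrained extensions}\label{subsec:perf}

We adopt the geometry of \cite[Section~2.3]{GHP}. Let $E\subset\R^d$ be open,
connected, $\Z^d$-periodic, and with Lipschitz boundary. Put
$Q_1\coloneqq Q\cap E$ and $Q_0\coloneqq Q\setminus\ol{Q_1}$, with
$0<\Leb(Q_1)<1$, and fix $\lambda>0$. For a bounded open set $\Om\subset\R^d$ and
$\veps>0$, let
$\Om(\veps\lambda)\coloneqq\{x\in\Om:\dist(x,\partial\Om)>\veps\lambda\}$ and
\begin{equation}\label{eq:perf}
\begin{gathered}
Z_\veps\coloneqq\{z\in\Z^d:\veps(Q_0+z)\subset\Om(\veps\lambda)\},\\
\Om_{0,\veps}\coloneqq\bigcup_{z\in Z_\veps}\veps(Q_0+z),\qquad
\Om_\veps\coloneqq\Om\setminus\ol{\Om_{0,\veps}}.
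\end{gathered}
\end{equation}
The proviso mentioned in the introduction reads:
\begin{equation}\label{eq:H}\tag{H}
\text{every function in $W^{1,p}(\Om_\veps)$ has some extension in $W^{1,p}(\Om)$.}
\end{equation}
By a cutoff and the classical extension theorem, \eqref{eq:H} holds whenever the
boundary of $\Om_\veps$ is Lipschitz along the holes. In particular, it holds for
all $\Om$ and $\veps$ if $Q_0\Subset Q$.

Although \eqref{eq:H} is qualitative, it yields uniform bounds, because the holes
can form only finitely many local patterns.

\begin{proposition}\label{prop:lin}
There is $C=C(d,p,E,\lambda)$ such that, whenever \eqref{eq:H} holds, every
$f\in W^{1,p}(\Om_\veps)$ has an extension $u\in W^{1,p}(\Om)$ with
\[
\norm{u}{\Om}\le C\norm{f}{\Om_\veps},\qquad
\norm{Du}{\Om}\le C\norm{Df}{\Om_\veps}.
\]
\end{proposition}

This takes the place of \cite[Corollary~2.4]{GHP}, and it is proved in
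Appendix~\ref{sec:app}.

\section{Construction of the extension for
\texorpdfstring{$\lfloor p-1\rfloor$}{[p-1]}-connected targets}\label{sec:constr}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, and let $N\subset\R^l$ be a compact,
$\lfloor p-1\rfloor$-connected $C^2$-submanifold without boundary. There is
$C=C(d,p,E,\lambda,N)$ with the following property. Let $\Om\subset\R^d$ be
bounded and open, let $\veps>0$, and suppose that the set $\Om_\veps$ in
\eqref{eq:perf} satisfies \eqref{eq:H}. Then for every
$f\in W^{1,p}(\Om_\veps;N)$ there is $\tilde f_\veps\in W^{1,p}(\Om;N)$ that
equals $f$ a.\,e.\ in $\Om_\veps$ and satisfies \eqref{eq:funct} and
\eqref{eq:grad}.
\end{theorem}

\begin{remark}
The constant has the same dependencies as in \cite[Theorem~3.1]{GHP}. Indeed,
$Q_0$ determines $E$, and $\lambda$ is treated there as a fixed parameter (see
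also Remark~\ref{rmk:lambda}).
\end{remark}

We divide the proof into two lemmas. The first one collects the properties of the
weights, and the second one uses them to restore the manifold constraint.

\subsection{Nearest neighbor weights}

Let $\mu$ be the uniform probability measure on $[0,\eta]^m$. For $y\in\R^l$ and
$h\in[0,\eta]^m$, we define the following continuous functions of $(y,h)$:
\[
r_i\coloneqq|y-a_i|+h_i,\qquad
r_*\coloneqq\min_{\#I=k+2}\,\max_{i\in I}r_i,\qquad
w_i\coloneqq(r_*-r_i)^+,\qquad
s\coloneqq\sum_{i=1}^m w_i.
\]
Here $I\subset\{1,\dots,m\}$, so $r_*$ is the $(k+2)$-th smallest of
$r_1,\dots,r_m$, counted with multiplicity.

\begin{lemma}\label{lem:weights}
The following hold:
\begin{enumerate}[label=(\roman*)]
\item\label{w1} each $w_i$ is $2$-Lipschitz in $y$, and at most $k+1$ of the
$w_i(y,h)$ are nonzero;
\item\label{w2} if $w_i(y,h)>0$, then $|y-a_i|<\dist(y,N)+2\eta$;
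\item\label{w3} $\int s(y,h)^{-p}\dl\mu(h)\le C(p,N)$ for every $y\in\R^l$, where
$0^{-p}\coloneqq+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $r_i$ and $r_*$ are $1$-Lipschitz in $y$, and at most $k+1$ of the
$r_i$ are strictly less than $r_*$. This is \ref{w1}. Some point of the net lies
within $\dist(y,N)+\eta$ of $y$ and is listed $k+2$ times, so
$r_*\le\dist(y,N)+2\eta$. This gives \ref{w2}.

Fix $y$ and $\tau>0$. Since $s\ge r_*-\min_ir_i$, the inequality $s<\tau$ implies
that there is a set $I$ of $k+2$ indices with $|r_i-r_j|<\tau$ for all
$i,j\in I$. For a given $I$, once one of the variables $(h_i)_{i\in I}$ is fixed,
each of the other $k+1$ is confined to an interval of length $2\tau$. Hence
\[
\mu(\{s<\tau\})\le\binom{m}{k+2}\Big(\frac{2\tau}{\eta}\Big)^{k+1},
\]
and therefore
\[
\int s^{-p}\dl\mu=p\int_0^\infty\tau^{-p-1}\mu(\{s<\tau\})\dl\tau
\le1+C\int_0^1\tau^{k-p}\dl\tau.
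\]
The last integral is finite because $p<k+1$.
\end{proof}

\subsection{Proof of the extension theorem}

The conclusion of the next lemma is, in essence, what the method of \cite{HL}
provides; the novelty is in the proof.

\begin{lemma}\label{lem:proj}
Assume \eqref{eq:pi}, and let $\Om\subset\R^d$ be bounded and open. For every
$u\in W^{1,p}(\Om;\R^l)$ there is $v\in W^{1,p}(\Om;N)$ such that
\[
v=u\ \text{ a.\,e.\ in }\{u\in N\},\qquad\norm{Dv}{\Om}\le C\norm{Du}{\Om}.
\]
If $0\in N$, then also $|v|\le C|u|$ a.\,e. The constant depends only on $p$ and
$N$.
\end{lemma}

\begin{proof}
By Tonelli's theorem and Lemma~\ref{lem:weights}\,\ref{w3}, for $\mu$-almost every
$h$ we have $s(u,h)>0$ a.\,e.\ in $\Om$, and the $\mu$-average of
$\int_\Om|Du|^ps(u,h)^{-p}\dl x$ is at most $C\int_\Om|Du|^p\dl x$. We can thus
fix $h$ such that, writing from now on $s$ for $s(u,h)$ and $w$ for
$(w_i(u,h))_{i=1}^m$,
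\begin{equation}\label{eq:good}
s>0\ \text{ a.\,e.\ in }\Om,\qquad
\int_\Om\frac{|Du|^p}{s^p}\dl x\le C\int_\Om|Du|^p\dl x.
\end{equation}

By Lemma~\ref{lem:weights}\,\ref{w1} and \ref{S1}, the map $t\coloneqq w/s$ takes
values in $\Sigma$, and $w$, $s$ are $W^{1,p}$-maps with $|Dw|+|Ds|\le C|Du|$.
Since $|w|\le s$, for $\tau>0$ the gradient
\[
D\Big(\frac{w}{s+\tau}\Big)=\frac{Dw}{s+\tau}-\frac{w\otimes Ds}{(s+\tau)^2}
\]
is bounded in norm by $C|Du|/s$, which lies in $L^p(\Om)$. Letting $\tau\to0$, we
see by dominated convergence that $t\in W^{1,p}(\Om;\R^m)$ and
$|Dt|\le C|Du|/s$.

With $g$ from Lemma~\ref{lem:g} and
$\theta(y)\coloneqq(1-\dist(y,N)/\eta)^+$, we set
\begin{equation}\label{eq:formula}
v\coloneqq\xi\Big(\theta(u)\,u+\big(1-\theta(u)\big)\,g(t)\Big).
\end{equation}
We claim that the argument of $\xi$ lies in $N_\delta$, so that $v$ takes values
in $N$. Where $\theta(u)=0$, this holds because $g(\Sigma)\subset N_\delta$. Where
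$\theta(u)>0$, we have $\dist(u,N)<\eta$, whence $B_{4\eta}(u)\subset N_\delta$.
By Lemma~\ref{lem:weights}\,\ref{w2}, the points $a_i$ with $t_i>0$ lie in the
convex set $B_{3\eta}(u)$. Thus $t$ belongs to a small face and
$L(t)\in B_{3\eta}(u)$. It follows that $g(t)$, and with it the segment
$[u,g(t)]$, lies in $B_{4\eta}(u)$, which proves the claim.

Where $u\in N$, we have $\theta(u)=1$ and $v=\xi(u)=u$. The maps $\xi$, $\theta$,
and $y\mapsto\theta(y)y$ are Lipschitz, while $g$ is bounded and Lipschitz on
$[0,1]^m$. Hence $v\in W^{1,p}(\Om;N)$ with $|Dv|\le C(|Du|+|Dt|)$, and the
gradient estimate follows from \eqref{eq:good}. Finally, if $0\in N$, then
$\xi(0)=0$ and $1-\theta(u)\le|u|/\eta$, so \eqref{eq:formula} gives
$|v|\le C|u|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend the components of $f$ by Proposition~\ref{prop:lin}, apply
Lemma~\ref{lem:proj} to the resulting map $u$, and set
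$\tilde f_\veps\coloneqq v$. Then $\tilde f_\veps=f$ a.\,e.\ in $\Om_\veps$ and
\eqref{eq:grad} holds. If $0\in N$, so does \eqref{eq:funct}.

If $0\notin N$, then $|f|$ and $|\tilde f_\veps|$ lie between two positive
constants that depend only on $N$. As in \cite{GHP}, estimate \eqref{eq:funct}
thus reduces to $\Leb(\Om)\le C\Leb(\Om_\veps)$. To obtain this, apply
Proposition~\ref{prop:lin} to the constant function $1$. Its extension has zero
gradient, and every component of $\Om$ meets $\Om_\veps$, so the extension is
identically $1$. Its $L^p$-bound is the required inequality.
\end{proof}

\section{Necessity of the condition on the perforated domain}\label{sec:nec}

We first check that assuming \eqref{eq:H} excludes no case in which the conclusion
of Theorem~\ref{thm:main} holds. If $N$ is a point, that conclusion requires at
most the inequality $\Leb(\Om)\le C\Leb(\Om_\veps)$, which follows without
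\eqref{eq:H} from Lemma~\ref{lem:geo}\,\ref{g3} with $u=1$. For all other targets
we have the following.

\begin{proposition}\label{prop:nec}
Let $\dim N\ge1$, and fix $\Om$ and $\veps$. If there is $C$ such that every
$f\in W^{1,p}(\Om_\veps;N)$ has an extension in $W^{1,p}(\Om;N)$ satisfying
\eqref{eq:grad}, then \eqref{eq:H} holds.
\end{proposition}

\begin{proof}
Since $N$ is locally a graph, there are a Lipschitz curve
$\gamma\colon[-1,1]\to N$ and an affine function $\beta\colon\R^l\to\R$ such that
$\beta\circ\gamma$ is the identity. Let $\phi\in W^{1,p}(\Om_\veps)$, and let
$\phi_n$ be its truncation at the levels $\pm n$. If $F_n$ is the assumed
extension of $\gamma(\phi_n/n)$, then $u_n\coloneqq n\beta(F_n)$ extends $\phi_n$,
and $\norm{Du_n}{\Om}\le C\norm{D\phi}{\Om_\veps}$. By
Lemma~\ref{lem:geo}\,\ref{g3}, which does not rely on \eqref{eq:H}, the sequence
$(u_n)_n$ is bounded in $W^{1,p}(\Om)$. Any weak limit point extends $\phi$.
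\end{proof}

Next we show that \eqref{eq:H} is not automatic. For Lipschitz $\Om$, the
following example meets all the assumptions of \cite[Theorem~3.1]{GHP}.

\begin{proposition}\label{prop:cusp}
Let $d=2$, $\frac32\le p<2$, $N=\mathbb S^1$, and
$E\coloneqq\R^2\setminus(T+\Z^2)$, where
\[
T\coloneqq\big\{x\in\R^2:\ |x_2|\le\tfrac14,\
\tfrac12-x_2^2\le x_1\le\tfrac34\big\}.
\]
Whenever $Z_\veps\ne\emptyset$, some $f\in W^{1,p}(\Om_\veps;\mathbb S^1)$ has no
extension in $W^{1,p}(\Om;\R^2)$.
\end{proposition}

\begin{proof}
The translates of $T$ are disjoint closed topological discs with Lipschitz
boundary, so $E$ is as in Section~\ref{subsec:perf}. Since $Z_\veps$ is finite,
there is $z\in Z_\veps$ with $z+(1,0)\notin Z_\veps$. We use coordinates $(a,b)$
given by $x=\veps\big(z+(\frac12+a,b)\big)$. In the square $|a|,|b|<\frac14$, the
set $\ol{\Om_{0,\veps}}$ coincides with $\{-b^2\le a\le0\}$.

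Let $\zeta$ be smooth, compactly supported in this square, and equal to $1$ near
its center. Set $\phi\coloneqq\zeta$ where $a>0$ and $\phi\coloneqq0$ elsewhere.
Then $f\coloneqq(\cos\phi,\sin\phi)$ is smooth in $\Om_\veps$ and has bounded
gradient. An extension $F\in W^{1,p}(\Om;\R^2)$ would be absolutely continuous in
$a$ for almost every small $b$, with $F(-b^2,b)=(1,0)$ and
$F(0,b)=(\cos1,\sin1)$. By H\"older's inequality,
\[
\int_{-b^2}^0|\partial_aF(a,b)|^p\dl a\ge c\,|b|^{2-2p}
\]
with $c>0$. For $p\ge\frac32$ the right-hand side is not integrable near $b=0$, a
contradiction.
\end{proof}

The example does not affect the interior extension theorem of \cite{ACDP}, nor the
case $Q_0\Subset Q$ of \cite[Theorem~3.1]{GHP}.

\begin{remark}\label{rmk:lambda}
The constant in \eqref{eq:grad} has to depend on $\lambda$. Take $d=2$, $\Om=Q$,
$Q_0=\frac12Q$, and $\lambda$ small. There are arbitrarily small $\veps$ for which
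a rectangular gap of width $2\lambda\veps$ separates a hole from $\partial\Om$.
Let $f$ be constant outside this gap, and let it run through a fixed nonconstant
smooth loop in $N$ as a function of the tangential variable inside. Then
$\int_{\Om_\veps}|Df|^p\dl x\le C\lambda\veps^{2-p}$, whereas the trace and
Poincar\'e inequalities on the hole force any extension to have energy at least
$c\,\veps^{2-p}$, with $c,C>0$ independent of $\lambda$.
\end{remark}

\section{Conclusions}\label{sec:concl}

By Theorem~\ref{thm:main} and Proposition~\ref{prop:nec}, for a
$\lfloor p-1\rfloor$-connected target of positive dimension, extensions satisfying
\eqref{eq:funct}--\eqref{eq:grad} exist exactly when real-valued Sobolev functions
can be extended across the holes. The topology of $N$ enters only in
Lemma~\ref{lem:g}, and the inequality $p<k+1$ only in
Lemma~\ref{lem:weights}\,\ref{w3}. Lemma~\ref{lem:proj} asks for neither
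boundedness of $u$ nor regularity of $\Om$, so it can be combined with any other
unconstrained extension, for instance the interior one of \cite{ACDP}. The method
says nothing about targets that violate \eqref{eq:pi}, for which we refer to the
questions raised in \cite[Section~5]{GHP}.

\appendix

\section{Uniform bounds for unconstrained extensions}\label{sec:app}

Both estimates in Proposition~\ref{prop:lin} are invariant under dilations, and
$\Om$ is arbitrary, so we take $\veps=1$. We may assume that there are holes, and
we set
\[
K\coloneqq\ol{\Om_{0,1}},\qquad U\coloneqq\R^d\setminus K,\qquad
W\coloneqq\{x:\dist(x,K)<\lambda\}\subset\Om.
\]
The perforated domain is then $\Om\cap U$. We fix $\chi\in C_c^\infty(W;[0,1])$
with $\chi=1$ near $K$ and $|D\chi|\le C/\lambda$. In this appendix, constants
depend only on $d$, $p$, $E$, and $\lambda$. We begin with three properties of $U$
that hold regardless of \eqref{eq:H}.

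\begin{lemma}\label{lem:geo}
With this notation, the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{g1} There is $R=R(E)>3$ such that, for every $z\in\Z^d$, the set
$U\cap(3Q+z)$ lies in a single component of $U\cap(RQ+z)$.
\item\label{g2} If $O$ is open, $\zeta\in C_c^\infty(O)$, and
$\phi\in W^{1,p}_{\loc}(O\cap U)$ has gradient in $L^p$, then $\zeta\phi$,
extended by zero, belongs to $W^{1,p}(U)$.
\item\label{g3} Let $0<\rho\le\sqrt d$ and
$U_\rho\coloneqq\{x:\dist(x,U)<\rho\}$, so that $U_{\sqrt d}=\R^d$. For every
$u\in W^{1,p}(\Om)$,
\[
\norm{u}{\Om\cap U_\rho}\le C\big(\norm{u}{\Om\cap U}+\rho\norm{Du}{\Om}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U'$ be the union of $E$ and of the unperforated cells $Q+z$, $z\notin Z_1$.
Then $U'\subset U$, and $U\setminus U'$ is covered by $\partial E$ and the faces
of the cells. Hence $U'$ is dense and of full measure in $U$. Every point of
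$\R^d$ has arbitrarily small neighborhoods whose intersection with $E$ is empty or
a connected Lipschitz set, and the same is true with a cell in place of $E$.

\ref{g1} Cover $\ol{3Q}$ by finitely many such neighborhoods, and join their
nonempty intersections with $E$ by finitely many paths in $E$. If $RQ$ contains
all these sets and paths, then $E\cap3Q$ lies in one component of $E\cap RQ$.
Since $E$ is periodic and meets every cell, $U'\cap(3Q+z)$ lies in one component
of $U\cap(RQ+z)$. By density, so does $U\cap(3Q+z)$.

\ref{g2} Cover the support of $\zeta$ by finitely many such neighborhoods
contained in $O$, once for $E$ and once for each of the finitely many unperforated
cells that meet it. By \ref{S2}, $|\phi|^p$ is integrable on the intersection of
the support with $U'$, hence with $U$. The product rule concludes.

\ref{g3} Let $(x_j)_j$ be a maximal $\rho$-separated subset of $U'$. The balls
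$B_{2\rho}(x_j)$ cover $U_\rho$ and have bounded overlap. Since $E$ and the cells
satisfy a uniform interior cone condition, $U$ fills at least a fixed fraction of
each ball. Applying \ref{S2} to $\chi u\in W^{1,p}(\R^d)$ on each ball and summing
the $p$-th powers, we find
\[
\norm{\chi u}{U_\rho}\le C\big(\norm{\chi u}{U}+\rho\norm{D(\chi u)}{\R^d}\big).
\]
The claim follows because $\chi=1$ and $D\chi=0$ on $K$.
\end{proof}

The plan of gluing local extensions by a partition of unity comes from
\cite{ACDP}. Step~2 below is the Mayer--Vietoris argument in degree zero (see
\cite[\S2]{BT}).

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Let $f\in W^{1,p}(\Om\cap U)$.

\smallskip\noindent
\textit{Step 1: local extension of the gradient.}
Consider the open sets
\[
A\coloneqq RQ\cap W\cap U,\qquad A'\coloneqq A\cup(3Q\cap W),
\]
and note that $A'\setminus A=3Q\cap K$. We claim that the restriction map
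$G(A')\to G(A)$ is onto. Let $D\phi\in G(A)$, and take
$\zeta\in C_c^\infty(RQ\cap W)$ equal to $1$ near $\ol{3Q}\cap K$. By
Lemma~\ref{lem:geo}\,\ref{g2} and \eqref{eq:H}, $\zeta\phi$ has an extension in
$W^{1,p}(\Om)$, while $(1-\zeta)\phi$ extends by zero to $A'$. The sum of the two
extends $\phi$ to $A'$ and has gradient in $G(A')$, as claimed.

By \ref{S3} and the open mapping theorem, there is $F\in W^{1,p}_{\loc}(A')$ with
\[
DF=Df\ \text{ in }A,\qquad\norm{DF}{A'}\le C(A,A',p)\norm{Df}{A}.
\]
The pair $(A,A')$ is determined by the set $Z_1\cap(R+2\lambda+1)Q$, for which
there are finitely many possibilities. Taking the largest constant among the pairs
for which the restriction map is onto, we get a constant that depends only on $d$,
$p$, $E$, and $\lambda$.

\smallskip\noindent
\textit{Step 2: local extension of the function.}
The function $c\coloneqq f-F$ is locally constant in $A$, and $D\chi$ has compact
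support in $W\cap U$. Thus $cD\chi$, extended by zero, is a smooth curl-free field
in the cube $RQ$, and it equals $D\psi$ for some smooth $\psi$. With the products
again extended by zero, $\psi-c\chi$ is locally constant in $RQ\cap U$, and
$\tilde c\coloneqq\psi+c(1-\chi)$ is locally constant in $RQ\cap W$. By
Lemma~\ref{lem:geo}\,\ref{g1}, we can choose the additive constant in $\psi$ so
that $\psi=c\chi$ in $3Q\cap U$. Then $\tilde c=c$, that is, $F+\tilde c=f$, in
$3Q\cap W\cap U$.

So $F+\tilde c$ extends $f$ across $3Q\cap K$, and it has the same gradient as
$F$. By translation, for every $z\in\Z^d$ we obtain
$u_z\in W^{1,p}_{\loc}(\Om\cap(3Q+z))$ such that $u_z=f$ outside $K$ and
\begin{equation}\label{eq:local}
\norm{Du_z}{\Om\cap(3Q+z)}\le C\norm{Df}{\Om\cap U\cap(RQ+z)}.
\end{equation}

\smallskip\noindent
\textit{Step 3: gluing.}
Take $\varphi\in C_c^\infty(2Q)$ whose translates
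$\varphi_z\coloneqq\varphi(\cdot-z)$, $z\in\Z^d$, sum to $1$. The function
$u\coloneqq\sum_z\varphi_zu_z$ lies in $W^{1,p}_{\loc}(\Om)$ and equals $f$
outside the compact set $K$, so $u\in W^{1,p}(\Om)$. For $y\in\Z^d$, in
$\Om\cap(Q+y)$ we have
\[
Du=\sum_{|z-y|_\infty\le1}\big(\varphi_zDu_z+(u_z-u_y)D\varphi_z\big).
\]
Each difference $u_z-u_y$ vanishes outside $K$. It therefore extends by zero to a
Sobolev function on the whole cell $Q+y$ that vanishes on $Q_1+y$, and \ref{S2}
gives
\[
\norm{u_z-u_y}{\Om\cap(Q+y)}\le C\norm{Du_z-Du_y}{\Om\cap(Q+y)}.
\]
Using \eqref{eq:local} and summing the $p$-th powers over $y$, we obtain
$\norm{Du}{\Om}\le C\norm{Df}{\Om\cap U}$.

\smallskip\noindent
\textit{Step 4: the bound on the function.}
Let $M\coloneqq\norm{f}{\Om\cap U}$; we may assume $M>0$. If
$\sqrt d\,\norm{Du}{\Om}\le M$, then Lemma~\ref{lem:geo}\,\ref{g3} with
$\rho=\sqrt d$ shows that $u$ is the desired extension. Otherwise we take
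$\rho\coloneqq M/\norm{Du}{\Om}<\sqrt d$, and the same inequality gives
$\norm{u}{\Om\cap U_\rho}\le CM$. The function
$\tilde u\coloneqq(1-\dist(\cdot,U)/\rho)^+u$ still extends $f$, and
\[
\norm{\tilde u}{\Om}\le CM,\qquad
\norm{D\tilde u}{\Om}\le\norm{Du}{\Om}+\frac{CM}{\rho}\le C\norm{Du}{\Om}.
\]
In view of Step~3, $\tilde u$ satisfies both estimates.
\end{proof}

\end{document}
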